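# Optimal shortcuts to gate teleportation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how cheaply and how fast $n$-qubit gates can be teleported by a Hamiltonian evolution. The known counter-diabatic shortcut needs a three-party interaction, and its Hilbert-Schmidt cost is at least $\pi\sqrt{n/8}\,2^{3n/2}$. We show that the minimal cost is $2^{(n+1)/2}\arccos 2^{-n}$, and that it is $(\sqrt6\pi/2)2^n+O(2^{n/2})$ when only neighboring registers interact. In operator norm, the minimal nearest-neighbor cost of $L$ gates is exactly $2L\arccos2^{-n}$. With couplings of norm at most $J$, we teleport $L$ gates without error in time $[L+O(L^{1/3})]/J$, and we prove that every protocol needs time at least $L/[J(1+4L/n)]$. The optimal velocity for $n\gg L\gg1$ is therefore $2J$, whatever ancillas and entanglement are supplied.

## I. Introduction

Teleportation [1] moves an unknown quantum state with the help of shared entanglement. When the entangled resource is rotated beforehand, the state arrives with a gate applied to it, which suffices for universal quantum computation (QC) [2]. Bacon and Flammia [3] realized this primitive as an adiabatic evolution of three registers in a line. Santos, Silva, and Sarandy [4] removed the adiabatic time constraint for arbitrary $n$-qubit gates by counter-diabatic driving [5]. Their driving term couples all three registers at once, and its energetic cost grows as $\sqrt n\,2^{3n/2}$.

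Several works bear on the efficiency of this scheme. The phases of a transitionless evolution can be tuned to lower its cost [6]. For one qubit, the original couplings already give perfect teleportation at resonant times [7], and their pulse shapes have been optimized numerically [8]. Speed limits for generating entanglement through a mediator were derived in Ref. [9]. To our knowledge, the minimal cost of gate teleportation over all Hamiltonians with the Bacon-Flammia connectivity has not been determined.

Teleporting a sequence of gates carries a state along a chain, and here too the optimum is unknown. For couplings bounded by $J$, static excitation-conserving chains with perfect transfer have velocity at most $4J/\pi$ asymptotically [10]. Controlled wave packets approach $2J$ with high fidelity [11]. For general interactions, Lieb-Robinson bounds give only about $6J$ [12] or $2eJ$ [13]. Epstein and Whaley [12] asked whether the gap above $2J$ can be exploited.

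Here we give exact protocols together with matching lower bounds. We reduce the cost of Ref. [4] by an exponential factor, with or without the three-party term, and we obtain the optimal leading constant in both cases. We also find the exact optimum in operator norm, and we close the velocity gap for wide registers.

Section II defines the task and evaluates the counter-diabatic benchmark. Section III states the optimal costs and times, and Sec. IV concludes. The proofs are in the Appendices.

## II. Universal QC via Hamiltonian teleportation

### A. Teleportation of $n$-qubit gates

Set $\hbar=1$ and
$$d=2^n,\qquad \gamma=\arccos(1/d),\qquad |\Phi\rangle=d^{-1/2}\sum_{j=0}^{d-1}|jj\rangle .$$
Consider nodes $0,\dots,N$, with $N=2L$, each holding an $n$-qubit register. Given gates $U_1,\dots,U_L$, define
$$
\begin{aligned}
|\mathrm{in}\rangle&=|\psi\rangle_0\otimes\bigotimes_{j=1}^L(1\otimes U_j)|\Phi\rangle_{2j-1,2j},\\
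|\mathrm{out}\rangle&=\bigotimes_{j=1}^L|\Phi\rangle_{2j-2,2j-1}\otimes U_L\cdots U_1|\psi\rangle_N .
\end{aligned}\tag{1}
$$
A *protocol* is a bounded, piecewise continuous Hamiltonian $H(t)$, $0\le t\le\tau$, that takes $|\mathrm{in}\rangle$ to $|\mathrm{out}\rangle$ for every $\psi$, up to a fixed phase. It is *nearest-neighbor* if
$$H(t)=\sum_{k=1}^Nh_k(t)+\text{on-site terms},$$
with $h_k$ acting on nodes $k-1$ and $k$. In a protocol *with ancillas*, each node holds an additional finite-dimensional system. The joint initial and final states of the ancillas are pure and independent of $\psi$, but may be entangled across nodes.

The case $L=1$ is the task of Refs. [3,4], and we then call the registers $A,M,B$. As in those works, conjugating $H$ by a gate on $B$ turns state teleportation into gate teleportation and preserves all norms. We may therefore take $U_1=1$. Let $P_1$ and $P_2$ project onto $|\Phi\rangle_{AM}$ and $|\Phi\rangle_{MB}$, respectively. Then
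$$P_1|\mathrm{in}\rangle=|\mathrm{out}\rangle/d,\qquad P_2|\mathrm{out}\rangle=|\mathrm{in}\rangle/d. \tag{2}$$

We use two costs,
$$C_{\rm HS}=\int_0^\tau\|H\|_2\,dt,\qquad C_{\rm op}=\sum_k\int_0^\tau\|h_k\|\,dt ,$$
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm and $\|\cdot\|$ is the operator norm. The energetic cost of Ref. [4] is $\Sigma=C_{\rm HS}/\tau$. Both costs are invariant under rescaling of time, so each optimum holds for every $\tau$.

### B. Cost of the counter-diabatic shortcut

The adiabatic Hamiltonian of Refs. [3,4] is a positive multiple of
$$-\sum_{a=1}^{2n}(\cos\theta\,S_a+\sin\theta\,T_a),$$
where $\theta$ goes from $0$ to $\pi/2$. Each of the $n$ qubit triples contributes the two pairs $(S,T)=(1XX,ZZ1)$ and $(1ZZ,XX1)$. The operators in a pair anticommute, and different pairs commute. Hence all eigenspaces are transported by the three-party term
$$H_{\rm CD}=\frac{\dot\theta}{2}\sum_a iT_aS_a ,$$
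which has $\|H_{\rm CD}\|=n|\dot\theta|$ and $\|H_{\rm CD}\|_2=|\dot\theta|\sqrt{nd^3/2}$.

This operator is block off-diagonal with respect to the eigenspaces. Any other Hamiltonian that transports all of them differs from it by a block-diagonal operator, and therefore satisfies
$$C_{\rm HS}\ge\pi\sqrt{n/8}\;d^{3/2}. \tag{3}$$
This covers the Hamiltonians of Ref. [4] for every interpolation, as well as their phase-optimized versions in the sense of Ref. [6].

## III. Optimal QC via teleportation

### A. Minimal energetic cost of gate teleportation

We first minimize the cost used in Ref. [4]. The proof is in Appendix B.

**Theorem 1.** *Consider the teleportation of an arbitrary $n$-qubit gate without ancillas.*

*(a) The minimum of $C_{\rm HS}$ over all protocols is $\sqrt{2d}\,\gamma$.*

*(b) Its infimum $C^{\rm nn}_{\rm HS}$ over nearest-neighbor protocols satisfies*
$$-\pi\sqrt{10d}\;\le\;C^{\rm nn}_{\rm HS}-\frac{\sqrt6\,\pi}{2}\,d\;\le\;\pi\sqrt{2d}. \tag{4}$$

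Part (a) applies the classical direct rotation between two subspaces [14]. It improves on Eq. (3) for every $n$, for example from $\pi$ to $2\pi/3$ at $n=1$.

Part (b) shows that one can discard the three-party term and still gain a factor of order $\sqrt{n2^n}$. Our explicit protocol beats Eq. (3) for all $n\ge3$. The lower bound reduces an arbitrary evolution to the control of a three-level ladder, a problem solved by Boscain *et al.* [15].

### B. Exact speed limit for nearest-neighbor teleportation

The Hilbert-Schmidt norm grows with the dimension even at fixed coupling strength, so we now turn to the operator norm. Let $\tau_{\min}(n,L)$ be the infimum of $\tau$ over nearest-neighbor protocols with ancillas and with $\|h_k(t)\|\le J$. On-site terms may be arbitrarily strong. The next result is proved in Appendix C.

**Theorem 2.** *(a) For all $n$, $L$, and $U_1,\dots,U_L$, the minimum of $C_{\rm op}$ over nearest-neighbor protocols with ancillas is*
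$$\min C_{\rm op}=2L\arccos2^{-n}. \tag{5}$$

*(b) For a single gate,*
$$\frac{\pi}{\sqrt2}-2\arcsin\frac1d\;\le\;J\tau_{\min}(n,1)\;\le\;\frac{\pi}{\sqrt{2+2/d}}. \tag{6}$$

*Both upper bounds are reached without on-site terms, using one ancilla qubit per gate that returns to its initial state.*

The cost per gate thus stays below $\pi$ for every $n$, whereas $\int\|H_{\rm CD}\|dt\ge n\pi/2$. The lower bound in Eq. (5) is a standard speed-limit argument, and the same angle $\gamma$ appears in Ref. [9]. The new point is that all bonds can saturate it in one protocol. We achieve this with Bell-diagonal operators built from Gauss sums.

### C. Minimal time for a sequence of gates

Running the optimal single-gate protocol $L$ times takes about $2.22L/J$ for large $n$. Overlapping the gates is faster, as we prove in Appendix D.

**Theorem 3.** *(a) For all $n$ and $L$,*
$$J\tau_{\min}(n,L)\ge\frac{L}{1+4L/n}. \tag{7}$$

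*(b) For every integer $m\ge3$, there is a protocol with $\|h_k\|\le J$, one ancilla qubit per node, no on-site terms, and*
$$J\tau=\frac{\pi\,(2L+m-2)}{m\sin(2\pi/m)}. \tag{8}$$
*Each $h_k$ depends on at most one gate. Choosing $m$ of order $L^{1/3}$ gives $J\tau=L+O(L^{1/3})$.*

*(c) For $L\ge n$, $J\tau_{\min}(n,L)\le L/2+O(n^{2/3}L^{1/3})$.*

By (a) and (b),
$$J\tau_{\min}/L\to1\qquad\text{as } L\to\infty,\ n/L\to\infty .$$
The optimal velocity $N/\tau_{\min}$ for wide registers is therefore $2J$, a factor $e$ below the bound of Ref. [13]. Part (c) shows that a condition on the width is necessary, since velocity $4J$ is reached for $L\gg n$.

The key to (a) is a bound on information currents. Let a reference $R$ start maximally entangled with the input. Let $I_k$ be the mutual information, in nats, between $R$ and nodes $k,\dots,N$, with $I_{N+1}=0$. We prove that
$$|\dot I_k|\le\|h_k\|\,(I_{k-1}-I_{k+1}+4+2\ln2). \tag{9}$$
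Such mutual-information profiles were used to study chaotic spreading in Ref. [16]. Equation (9) is related to the small incremental entangling theorem [17], recently sharpened in Ref. [18], which bounds the rate at one cut by the logarithm of a dimension. In Eq. (9) a conditional mutual information takes the place of that logarithm, so the bounds telescope along the chain. Conditional mutual information has also been used to control local terms across a cut in a static setting [19].

## IV. Conclusion

We have found the minimal cost of Hamiltonian gate teleportation. The result is exact for unrestricted interactions in Hilbert-Schmidt norm and for nearest-neighbor interactions in operator norm. It is asymptotically exact for the nearest-neighbor Hilbert-Schmidt cost, and for the running time of wide registers.

Locality here refers to registers. The optimal couplings act on many qubits of two adjacent nodes, and our costs do not measure the difficulty of synthesizing them. The protocols also make no use of a protecting gap, so their behavior under noise needs separate study. The exact single-gate time at finite $n$ and the optimal velocity at fixed $n$ remain open.

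## Appendix A: A three-level bound

Derivatives are understood almost everywhere. The angle between unit vectors is $\arccos|\langle\cdot|\cdot\rangle|$, and it obeys the triangle inequality. In the lower bounds, $\Psi(t)$ denotes the state obtained when the input is maximally entangled with $R$.

Let $Q_A$ and $Q_B$ project onto maximally entangled states of $RA$ and $RB$. Since $\mathrm{Tr}_RQ_B=1/d$, we have $Q_AQ_BQ_A=Q_A/d^2$. This remains true if $Q_B$ is conjugated by a unitary on node 2. The angles $\alpha,\beta$ from $\Psi$ to the ranges of $Q_A,Q_B$ thus obey
$$\alpha+\beta\ge\gamma. \tag{A1}$$

The constants in the next lemma are those of Ref. [15]. We prove the form that we need.

**Lemma 1.** *Let $0<\delta<\pi/2$. Let $\alpha,\beta:[0,\tau]\to[0,\pi/2]$ be Lipschitz, with $\alpha(0)=\beta(\tau)=0$ and $\alpha+\beta\ge\pi/2-\delta$. Put $\tilde\alpha=\min(\alpha+\delta,\pi/2)$, and define $\tilde\beta$ likewise. Suppose that $a(t),b(t)\ge0$ satisfy*
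$$
\Big|\frac{d\cos\alpha}{dt}\Big|\le a\sqrt{\sin^2\tilde\beta-\cos^2\alpha},\qquad
\Big|\frac{d\cos\beta}{dt}\Big|\le b\sqrt{\sin^2\tilde\alpha-\cos^2\beta}. \tag{A2}
$$
*Then*
$$\int\sqrt{a^2+b^2}\,dt\ge\frac{\sqrt3\pi}{2}-2\delta,\qquad\int\max(a,b)\,dt\ge\frac{\pi}{\sqrt2}-2\delta .$$

*Proof.* Set $X=\cos\tilde\alpha$, $Y=\cos\tilde\beta$, and $Z=\sqrt{1-X^2-Y^2}$. Where $0<\alpha<\pi/2-\delta$,
$$|\dot X|\le a\,\frac{\sin\tilde\alpha}{\sin\alpha}\sqrt{\sin^2\alpha-Y^2}\le aZ .$$
Elsewhere $\dot X=0$. Similarly, $|\dot Y|\le bZ$.

Prepend the segment $(X,Y)=(\cos t,0)$, $0\le t\le\delta$, with $(a,b)=(1,0)$, and append its mirror image. This adds $2\delta$ to each integral and gives a path from $(1,0)$ to $(0,1)$.

For the first bound, use polar coordinates $(r,\varphi)$ for $(X,Y)$, so that
$$\dot r^2+r^2\dot\varphi^2\le(a^2+b^2)(1-r^2).$$
Let $r_0=\min r<1$. If $r_0=0$, the integral is at least $2\int_0^1dr/\sqrt{1-r^2}=\pi$. Otherwise put $k=r_0/\sqrt{1-r_0^2}$. The velocity vanishes where $r=1$, and where $r<1$ the Cauchy-Schwarz inequality gives
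$$\sqrt{a^2+b^2}\ge k|\dot\varphi|+|\dot r|\sqrt{\frac1{1-r^2}-\frac{k^2}{r^2}} .$$
The integral of the last square root over $[r_0,1]$ is $\frac\pi2(1-r_0)/\sqrt{1-r_0^2}$, and the path crosses this interval twice. Hence
$$\int\sqrt{a^2+b^2}\,dt\ge\pi\,\frac{1-r_0/2}{\sqrt{1-r_0^2}}\ge\frac{\sqrt3\pi}2 ,$$
where the last step is equivalent to $(r_0-1/2)^2\ge0$.

For the second bound, put $w=\max(a,b)$, $p=X+Y$, and $q=X-Y$. Then $|\dot p|+|\dot q|\le2wZ$ and $2Z^2=2-p^2-q^2$. Define
$$D=\sqrt{2-\min(p,1)^2},\qquad u=q/D .$$
Both for $p<1$ and for $p\ge1$, we have $1-u^2\ge2Z^2/D^2$. For $p\ge1$, $\dot u=\dot q$. For $p<1$, $\dot u=\dot q/D+qp\,\dot p/D^3$, with $|q|p\le1\le D^2$. In either case,
$$|\dot u|\le2wZ/D\le\sqrt2\,w\sqrt{1-u^2}.$$
Since $u$ goes from $1$ to $-1$, we obtain $\int w\,dt\ge\pi/\sqrt2$. ∎

## Appendix B: Proof of Theorem 1

**Part (a).** Let $P(t)$ be the evolved projector $P_2$, which has rank $d$, and put $x^2=\mathrm{Tr}(P_1P)/d$. Then
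$$\|[P,P_1]\|_2^2=2\,\mathrm{Tr}(PP_1P)-2\,\mathrm{Tr}[(PP_1P)^2]\le2d\,x^2(1-x^2).$$
The derivative of $\mathrm{Tr}(P_1P)$ is at most $\|H\|_2\|[P,P_1]\|_2$ in modulus. Thus $\arccos x$ changes at a rate of at most $\|H\|_2/\sqrt{2d}$. It goes from $\gamma$ to $0$, so $C_{\rm HS}\ge\sqrt{2d}\,\gamma$.

By Eq. (2), the Hamiltonian
$$H=\frac{i\gamma\,[P_1,P_2]}{\tau\sin\gamma\cos\gamma}$$
rotates $|\mathrm{in}\rangle$ into $|\mathrm{out}\rangle$. Its nonzero eigenvalues are $\pm\gamma/\tau$, each with multiplicity $d$, so it attains the bound.

**Part (b), upper bound.** First rotate $|\Phi\rangle_{MB}$ into $|00\rangle_{MB}$ within their plane, at cost $\sqrt{2d}\arccos d^{-1/2}$.

Next let $K=i\sum_{j\ne0}(|0j\rangle\langle j0|-|j0\rangle\langle0j|)$ and apply
$$H=\cos\phi\,K_{AM}+\sin\phi\,K_{MB},\qquad\phi=t/\sqrt3\in[0,\pi/2].$$
The state $|000\rangle$ is stationary. For $j\ne0$, substitution in the Schrödinger equation shows that $|j00\rangle$ evolves into
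$$\cos^3\phi\,|j00\rangle+\sqrt3\sin\phi\cos\phi\,|0j0\rangle+\sin^3\phi\,|00j\rangle .$$
Since $\mathrm{Tr}(K_{AM}K_{MB})=0$, we have $\|H\|_2=\sqrt{2d(d-1)}$.

Finally, rotate $|00\rangle_{AM}$ into $|\Phi\rangle_{AM}$. The total cost is
$$\frac{\sqrt3\pi}2\sqrt{2d(d-1)}+2\sqrt{2d}\arccos d^{-1/2},$$
which implies the upper bound in Eq. (4).

**Part (b), lower bound.** The claim is trivial for $d\le4$, so let $d\ge8$. Write $H=H_1+H_2+\text{on-site terms}$, where $H_1$ on $AM$ and $H_2$ on $MB$ have vanishing partial traces. Taking norms on the two-register spaces, define $a=\|H_1\|_2/\sqrt{2d}$ and $b=\|H_2\|_2/\sqrt{2d}$. The three pieces of $H$ are orthogonal, so
$$\|H\|_2\ge\sqrt2\,d\,\sqrt{a^2+b^2}. \tag{B1}$$

At each time, choose the maximally entangled states defining $Q_A$ and $Q_B$ so as to minimize $\alpha$ and $\beta$. These minimal angles are distances from fixed sets and hence are Lipschitz. Wherever $\cos^2\alpha$ is differentiable, its derivative is $\langle i[H,Q_A]\rangle$, with the optimal $Q_A$ held fixed. Terms on $MB$ commute with $Q_A$. Terms on $A$ alone contribute zero, by optimality of $Q_A$.

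Expand $H_1=\sum_{x\ne0}\sigma_x\otimes F_x$ in Pauli strings on $A$. The $F_x$ are Hermitian and traceless, and $\|H_1\|_2^2=d\sum_x\|F_x\|_2^2$. Let $\lambda_x$ be the average of the two extreme eigenvalues of $F_x$. Then
$$\|F_x-\lambda_x\|\le\|F_x\|_2/\sqrt2,\qquad|\lambda_x|\le\|F_x\|_2/2 .$$
In the derivative we may replace $H$ by $\tilde H=\sum_{x\ne0}\sigma_x\otimes(F_x-\lambda_x)$, which satisfies $\|\tilde H\|\le\frac32\|H_1\|_2$.

Let $e_A$ and $e_B$ be the normalized vectors $Q_A\Psi$ and $Q_B\Psi$, which are nonzero by optimality. If $a=0$, the derivative vanishes. Otherwise set $\xi=\tilde He_A/a$, so that
$$|d\cos\alpha/dt|\le a\,|\langle\xi|\Psi\rangle|. \tag{B2}$$
The Pauli strings map a maximally entangled state to orthonormal vectors. Therefore $\xi\perp e_A$ and
$$\|\xi\|^2\le\sum_x\|F_x\|_2^2/(2a^2)=1 .$$
Since $\tilde H$ commutes with $Q_B$ and $\|Q_Be_A\|=1/d$, we also have
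$$|\langle e_B|e_A\rangle|\le1/d,\qquad|\langle e_B|\xi\rangle|\le\|\tilde H\|/(ad)\le3/\sqrt{2d}.$$

Extend $\xi$ to a unit vector using one extra orthogonal dimension. The projection of $e_B$ onto the plane of $e_A$ and $\xi$ has squared norm at most $d^{-2}+9/(2d)\le5/d$. Put $\sin\delta=\sqrt{5/d}$. By the triangle inequality, the angle from $\Psi$ to this plane is at least $\pi/2-\delta-\beta$. Hence
$$\cos^2\alpha+|\langle\xi|\Psi\rangle|^2\le\sin^2\tilde\beta .$$
With Eq. (B2), this is the first inequality in Eq. (A2). The second follows by exchanging $A$ and $B$. Lemma 1 now applies, by Eq. (A1). Using Eq. (B1) and $2\delta\le\pi\sqrt{5/d}$, we find
$$C_{\rm HS}\ge\sqrt2\,d\Big(\frac{\sqrt3\pi}2-2\delta\Big)\ge\frac{\sqrt6\pi}2d-\pi\sqrt{10d}.$$
This proves Theorem 1. ∎

## Appendix C: Proof of Theorem 2

**Lower bound in (a).** Compare $\Psi(t)$ with the state evolved with $h_k$ deleted. The angle between the two grows at a rate of at most $\|h_k\|$. In the second state, $R$ is maximally mixed and uncorrelated with node $N$. Every maximally entangled state of $R$ and the output register then has probability $1/d^2$. The final angle is thus at least $\gamma$, and $\int\|h_k\|dt\ge\gamma$ for each of the $2L$ bonds.

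**Lower bound in (b).** Remove the on-site terms by passing to their interaction picture. Let $Q_A$ and $Q_B$ be the fixed projectors of Appendix A with $\alpha(0)=\beta(\tau)=0$, and put $\delta=\arcsin(1/d)$.

Only $h_1$ changes $f=\cos^2\alpha$, and $\dot f$ is linear in $h_1$. The operator $h_1/\|h_1\|$ is a convex combination of Hermitian unitaries $W$ on the same two nodes. For each such $W$, the function
$$F(u)=\langle\Psi|e^{iuW}Q_Ae^{-iuW}|\Psi\rangle$$
is a constant plus a sinusoid of frequency 2. Since $W$ preserves $\beta$, Eq. (A1) gives $0\le F\le\sin^2\tilde\beta$. Consequently,
$$F'(0)^2=4(f-\min F)(\max F-f)\le4f(\sin^2\tilde\beta-f).$$
The same argument applies to $h_2$. This yields Eq. (A2) with $a=b=J$, and Lemma 1 gives the claim.

**Construction.** It suffices to treat one gate, since $L$ gates can be run in succession. Write $c=\cos\gamma$ and $s=\sin\gamma$, and define the unit vectors
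$$|e_1\rangle=\frac{|\mathrm{in}\rangle-c|\mathrm{out}\rangle}{s},\qquad|e_2\rangle=\frac{|\mathrm{out}\rangle-c|\mathrm{in}\rangle}{s}.$$
They satisfy $P_j|e_j\rangle=0$.

**Lemma 2.** *There are Bell-diagonal unitaries $G_1$ on $AM$ and $G_2$ on $MB$ such that $G_1|e_1\rangle=G_2|e_2\rangle$ for every $\psi$.*

*Proof.* Label Pauli strings by $x\in\mathbb F_2^{2n}$, with $\sigma_x\sigma_y=(-1)^{[x,y]}\sigma_y\sigma_x$. Put $T_x=\sigma_x\otimes\bar\sigma_x\otimes1$ and $S_y=1\otimes\bar\sigma_y\otimes\sigma_y$. Since $P_1=d^{-2}\sum_xT_x$ and $P_2=d^{-2}\sum_yS_y$, Eq. (2) gives
$$|e_2\rangle=\frac1{ds}\sum_{x\ne0}T_x|\mathrm{in}\rangle,\qquad|e_1\rangle=\frac1{ds}\sum_{y\ne0}S_y|\mathrm{out}\rangle .$$
Using also $T_x|\mathrm{out}\rangle=|\mathrm{out}\rangle$, we get
$$T_x|\mathrm{in}\rangle=\frac1d\sum_y(-1)^{[x,y]}S_y|\mathrm{out}\rangle. \tag{C1}$$
In $T_x|\mathrm{in}\rangle$, the pair $MB$ is in the Bell state labeled $x$. In $S_y|\mathrm{out}\rangle$, the pair $AM$ is in the Bell state labeled $y$.

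Identify $\mathbb F_2^{2n}$ with the additive group of the field with $d^2$ elements, and let $\chi$ be a nontrivial multiplicative character of that field. The Gauss sum of $\chi$ with an additive character vanishes if that character is trivial, and has modulus $d$ otherwise [20]. Thus
$$\hat\chi(y)=\frac1d\sum_{x\ne0}\chi(x)(-1)^{[x,y]}$$
vanishes at $y=0$ and has modulus one elsewhere.

Give $G_2$ the eigenvalues $\chi(x)$ and $G_1$ the eigenvalues $\hat\chi(y)$ on Bell states with nonzero labels. Let both act as $1$ on $|\Phi\rangle$. Multiplying Eq. (C1) by $\chi(x)$ and summing over $x\ne0$ proves the lemma. ∎

Attach a qubit in state $|0\rangle$ to node $M$, and put $|r\rangle=G_1|e_1\rangle\otimes|1\rangle$. Let $C_j$ apply $G_j$ when this qubit is $|1\rangle$. For a real number $\lambda$ and Hermitian $2\times2$ matrices $\mu_j$, define
$$h_j=C_j\,[\lambda P_j\otimes1+(1-P_j)\otimes\mu_j]\,C_j^\dagger,\qquad j=1,2 .$$
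Then $\|h_j\|=\max(|\lambda|,\|\mu_j\|)$. By Lemma 2, $h_j$ acts as $\mu_j$ on the orthonormal pair $(|e_j\rangle,|r\rangle)$. Moreover, $h_1|\mathrm{out}\rangle=\lambda|\mathrm{out}\rangle$ and $h_2|\mathrm{in}\rangle=\lambda|\mathrm{in}\rangle$.

For (a), choose $\lambda=1$ and
$$\mu_j=\begin{pmatrix}-c^2/s^2&\bar z_j\\z_j&c^2/s^2\end{pmatrix},\qquad z_1=\sqrt{1-c^4/s^4},\qquad z_2=-e^{i\gamma}z_1 .$$
This is possible because $c<s$. Now $h_j^2=1$, so $e^{\mp i\gamma h_j}=c\mp ish_j$. Direct substitution gives
$$e^{-i\gamma h_1}|\mathrm{in}\rangle=\frac{ic}{s}\big(e^{-i\gamma}|\mathrm{in}\rangle-|\mathrm{out}\rangle\big)-is^2z_1|r\rangle=e^{-i\gamma}e^{i\gamma h_2}|\mathrm{out}\rangle .$$
Hence $e^{-i\gamma h_2}e^{-i\gamma h_1}|\mathrm{in}\rangle=e^{-i\gamma}|\mathrm{out}\rangle$, at cost $2\gamma$.

For (b), choose $\lambda=0$ and $\mu_1=-\mu_2=JY$, with $Y$ the Pauli matrix. On the span of $|\mathrm{in}\rangle$, $|\mathrm{out}\rangle$, and $|r\rangle$,
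$$h_1+h_2=iJ(|r\rangle\langle v|-|v\rangle\langle r|),\qquad|v\rangle=|e_1\rangle-|e_2\rangle .$$
The vector $|v\rangle$ is proportional to $|\mathrm{in}\rangle-|\mathrm{out}\rangle$ and has norm $\sqrt{2+2c}$. After a time $\pi/(J\sqrt{2+2c})$ its sign is reversed, while $|\mathrm{in}\rangle+|\mathrm{out}\rangle$ is unchanged. Thus $|\mathrm{in}\rangle$ becomes $|\mathrm{out}\rangle$. This proves Theorem 2. ∎

## Appendix D: Proof of Theorem 3

**Part (a).** We first show that the parameter-shift rule for expectation values [21] also holds for entropies, up to a constant independent of the dimension.

**Lemma 3.** *Let $\Psi$ be a pure state of a finite-dimensional bipartite system, and let $W$ be a Hermitian unitary. The entanglement entropy $E(u)$ of $e^{-iuW}\Psi$ satisfies*
$$\big|E'(0)-E(\pi/4)+E(-\pi/4)\big|\le2+\ln2 .$$

*Proof.* Let $\rho(u)$ be the reduced state, and write $\rho=\rho(0)$. The entropy is the sum of the even $C^1$ function $-x^2\ln x^2$ over the Schmidt coefficients. It is therefore a $C^1$ function of the state vector, and $E'(0)=-\mathrm{Tr}[\rho'(0)\ln\rho]$. All logarithms are taken on supports.

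Since $e^{-iuW}=\cos u-iW\sin u$, the operator $\sigma=\rho(u)+\rho(u+\pi/2)$ is independent of $u$. The function $g(u)=-\mathrm{Tr}[\rho(u)\ln\sigma]$ is a constant plus a sinusoid of frequency 2, so
$$g'(0)=g(\pi/4)-g(-\pi/4).$$
From $\rho(u)\le\sigma$ we get $g\le E$. Positivity of the relative entropy between $\rho(u)$ and $\sigma/2$ gives $g\ge E-\ln2$. It remains to prove that $|E'(0)-g'(0)|\le2$.

We have
$$E'(0)-g'(0)=2\,\mathrm{Re}\,\langle-iW\Psi|(\ln\sigma-\ln\rho)\Psi\rangle .$$
Write $\rho=\sum_ip_i|a_i\rangle\langle a_i|$ and $\sigma=\sum_jq_j|b_j\rangle\langle b_j|$, with positive eigenvalues. The inequality $\ln^2x\le x+x^{-1}-2$ gives
$$
\begin{aligned}
\|(\ln\sigma-\ln\rho)\Psi\|^2&=\sum_{i,j}p_i|\langle a_i|b_j\rangle|^2\ln^2(q_j/p_i)\\
&\le\mathrm{Tr}\,\sigma+\mathrm{Tr}(\rho^2\sigma^{-1})-2\le1 .
\end{aligned}
$$
Here we used $\mathrm{Tr}\,\sigma=2$ and $\rho^{1/2}\sigma^{-1}\rho^{1/2}\le1$. The Cauchy-Schwarz inequality completes the proof. ∎

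The global state is pure, so
$$I_k=\ln d+S(\text{nodes}\ge k)-S(\text{nodes}<k),$$
where $S$ is the von Neumann entropy. Only $h_k$ contributes to $\dot I_k$, and it does so linearly. As in Appendix C, it suffices to treat a Hermitian unitary $W$ on nodes $k-1$ and $k$.

Along $e^{-iuW}\Psi$, both $I_{k-1}$ and $I_{k+1}$ are constant. Strong subadditivity gives $I_{k+1}\le I_k(u)\le I_{k-1}$ for every $u$. Hence
$$|I_k(\pi/4)-I_k(-\pi/4)|\le I_{k-1}-I_{k+1}.$$
Applying Lemma 3 to the two entropies in $I_k$ proves Eq. (9).

During the protocol, $\sum_{k=1}^NI_k$ rises from $0$ to $2N\ln d$. At all times,
$$\sum_{k=1}^N(I_{k-1}-I_{k+1})=I_0+I_1-I_N\le4\ln d .$$
Summing Eq. (9) and integrating in time gives
$$2N\ln d\le J\tau\,[4\ln d+N(4+2\ln2)].$$
Equation (7) follows from $N=2L$, $\ln d=n\ln2$, and $1+2/\ln2<4$.

**Part (b).** Give each node a flag qubit, with only flag $0$ initially excited. Let $V_k$ swap registers $k-1$ and $k$. For $k=2j$, conjugate this swap by $U_j$ on register $2j$. Then $V_N\cdots V_1|\mathrm{in}\rangle=|\mathrm{out}\rangle$. Set
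$$h_k=iJ_k(t)\,(|01\rangle\langle10|-|10\rangle\langle01|)_{k-1,k}\otimes V_k ,$$
which has norm $|J_k|$.

Let $y_k$ be the amplitude of the state with only flag $k$ excited and with the registers in $V_k\cdots V_1|\mathrm{in}\rangle$. These states span an invariant subspace, and
$$\dot y_k=J_ky_{k-1}-J_{k+1}y_{k+1},\qquad J_0=J_{N+1}=0. \tag{D1}$$

We solve Eq. (D1) with a compactly supported traveling wave. Put
$$\kappa=\pi/m,\qquad v=J\sin(2\kappa)/\kappa,\qquad\theta_l=\pi+\kappa(l-1-vt).$$
For $l\in\mathbb Z$, let $x_l=\sqrt{8/(3m)}\,\sin^2\theta_l$ if $0\le\theta_l\le\pi$, and $x_l=0$ otherwise. The sum of $\sin^4\theta_l$ over $m\ge3$ consecutive indices is $3m/8$, so $\sum_lx_l^2=1$. The current through bond $k$ is
$$j_k=-\frac d{dt}\sum_{l<k}x_l^2=\frac{32\kappa v}{3m}\sum_{l<k,\ 0\le\theta_l\le\pi}\sin^3\theta_l\cos\theta_l .$$
The summands are first nonnegative and then nonpositive, and their full sum vanishes. Hence $j_k\ge0$, and $j_k=0$ unless $\theta_{k-1},\theta_k\in[0,\pi]$.

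In the latter case the sum telescopes. Indeed, $g_l=\sin^2\theta_{l-1}\sin^2\theta_l\ge0$ satisfies
$$g_{l+1}-g_l=2\sin(2\kappa)\sin^3\theta_l\cos\theta_l .$$
Dropping the lower endpoint of the telescoped sum gives
$$0\le j_k\le2J\,x_{k-1}x_k. \tag{D2}$$

Now define $y_0^2=\sum_{l\le0}x_l^2$, $y_N^2=\sum_{l\ge N}x_l^2$, and $y_k=x_k$ otherwise, with all $y_k\ge0$. Take $J_k=j_k/(2y_{k-1}y_k)$, and $J_k=0$ where the denominator vanishes. By Eq. (D2), $0\le J_k\le J$.

The identity $d(y_k^2)/dt=j_k-j_{k+1}$, with no current through the two ends, gives Eq. (D1) wherever $y_k>0$. On intervals where $y_k=0$, both sides of Eq. (D1) vanish. Finally, $y_0(0)=1$, and $y_N(\tau)=1$ at $\tau=(N+m-2)/v$. This is Eq. (8).

**Part (c).** We use the familiar fact that a Majorana coupling of norm $J$ produces a hopping amplitude $2J$. Give each node $n+1$ ancilla qubits. Let $\Gamma_{k,j}$, $1\le j\le p=2n+2$, be their Jordan-Wigner Majorana operators, ordered node by node. Encode $\psi$ in the even-parity subspace of these qubits at node $0$.

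Take the pulses $J_k$ and the velocity $v$ of part (b), with $2J$ in place of $J$, and extend the pulses by zero. Apply the nearest-neighbor terms
$$h_k=\frac i2\sum_{j=1}^pJ_k\big(t-(j-1)m/v\big)\,\Gamma_{k,j}\Gamma_{k-1,j}.$$
Each pulse lasts less than $m/v$. At most one term per bond is therefore active, and $\|h_k\|\le J$.

For each $j$, the coefficients of the evolved operator $\Gamma_{0,j}$ obey Eq. (D1). By time $(N+pm)/v$, every $\Gamma_{0,j}$ has been mapped to $\Gamma_{N,j}$. The projector onto the encoded state is an even operator, so it is mapped to the same projector at node $N$.

That node decodes $\psi$ and applies the gates by on-site operations. The old Bell pairs are moved into spare ancillas, and the new ones are created in parallel in time at most $\pi/(2J)$. Since $v=4J[1-O(m^{-2})]$, the choice $m=\lceil3(L/n)^{1/3}\rceil$ gives the stated bound. This proves Theorem 3. ∎
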